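# The Fixed Effects Probit Estimator Is Biased Away from Zero for Every Panel Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probit models with individual effects are often fitted by maximum likelihood in short panels. Simulations suggest that the resulting estimator overstates the magnitude of the slope. Beyond two-period calculations, however, the theoretical support for this belief comes from expansions in which the number of periods grows. This paper determines the direction of the bias for every fixed number of periods. In the static model with one regressor and a nonzero slope, the probability limit of the estimator has the correct sign and strictly larger magnitude. The individual effects may have any distribution and any dependence on the regressor. The conventional estimator therefore yields an outer bound for the identified set. With several regressors, the estimator is inconsistent at every nonzero coefficient vector, and we give conditions under which all coefficients are inflated by a common factor.

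## 1 Introduction

Researchers often observe a binary outcome, such as employment or exporting, for many individuals over a few periods. A common way to allow for unobserved differences between individuals is to fit a probit model with a separate intercept for each of them. Each intercept is estimated from only $T$ observations, so the error in the intercepts affects the estimated slope however large the cross section is. This is the incidental parameter problem of Neyman and Scott (1948).

To interpret such an estimate, one would like to know the direction of the error. An influential simulation by Heckman (1981) found a small bias and was read as indicating attenuation. Greene (2004) revisited that evidence and found bias away from zero. Fernández-Val (2009) showed that the leading term of a large-$T$ expansion points away from zero. That expansion does not sign the bias at any particular $T$, and it is least informative when many individuals rarely change their outcome. To our knowledge, the direction of the bias for general fixed $T$ has remained open.

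In this paper, we settle the question for the static probit model with one regressor. If the slope $\beta$ is nonzero and $\beta^*$ is the probability limit of the fixed effects estimator, then
$$\beta^*/\beta>1\qquad\text{for every }T\ge2 .$$
We require only that the regressor has a finite second moment and varies over time. The effects are unrestricted, and choice probabilities may be arbitrarily close to zero or one.

Our main step is an exact inequality for a single individual. Conditional on the effect and the regressors, the expected profile log-likelihood has a positive derivative in the direction that scales up the true coefficients, unless the index is constant over time. The proof represents the error in the estimated effect through a family of weighted votes among the $T$ periods. It then compares the probabilities with which different periods are decisive.

We next show that the usual estimator and its clustered standard error give a conservative confidence interval for the identified set, although the estimator is inconsistent. We conclude with extensions to several regressors and to unbalanced panels with nonrandom effects.

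**Related work:** For the logit model with $T=2$, the fixed effects estimator converges to twice the true slope (Andersen, 1973; Abrevaya, 1997). That result relies on a sufficient statistic for the effect, which the probit model lacks. The closest result to ours is the large-$T$ expansion of Fernández-Val (2009). We sign the entire bias at each $T$, rather than its leading term. Other large-$T$ analyses and corrections include Hahn and Newey (2004), Dhaene and Jochmans (2015), and Fernández-Val and Weidner (2016). A separate literature studies what is identified for fixed $T$ (Honoré and Tamer, 2006; Chamberlain, 2010; Chernozhukov et al., 2013).

Our proof uses properties of the normal hazard rate due to Sampford (1953). The comparison of periods is a version, for unequal voting probabilities, of the familiar fact that a voter with greater weight has at least as much power (see Felsenthal and Machover, 1998).

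## 2 Data-Generating Process

We observe individuals $i=1,\dots,N$ in periods $t=1,\dots,T$, where $T\ge2$ is fixed. Individual $i$ has an unobserved effect $\alpha_i\in\mathbb R$ and regressors $X_i=(X_{i1},\dots,X_{iT})$, with $X_{it}\in\mathbb R^K$. Let $\tilde X_{it}=X_{it}-\bar X_i$ be the deviation from the individual mean.

**Assumption 2.1.** *Individuals are i.i.d., and*
$$Y_{it}=1\{\alpha_i+X_{it}'\beta+\epsilon_{it}>0\},$$
*where $\epsilon_{i1},\dots,\epsilon_{iT}$ are independent standard normal variables conditional on $(\alpha_i,X_i)$. Moreover, $\mathbb E\|X_i\|^2<\infty$ and $\mathbb E[\sum_t\tilde X_{it}\tilde X_{it}']$ is positive definite.*

The fixed effects estimator $\hat\beta$ maximizes $\sum_i\ell_i(\gamma)$, where
$$\ell_i(\gamma)=\sup_{a\in\mathbb R}\sum_{t=1}^T\log\Phi\big((2Y_{it}-1)(a+X_{it}'\gamma)\big)$$
is the profile log-likelihood. Individuals whose outcome never changes have $\ell_i\equiv0$. We write $Q(\gamma)=\mathbb E[\ell_i(\gamma)]$ and denote its maximizer by $\beta^*$.

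**Example: A before-and-after comparison.** Let $T=2$, $X_i=(0,1)$ and $\alpha_i\equiv\alpha$. An individual whose outcome changes has $\ell_i(\gamma)=2\log\Phi(\pm\gamma/2)$. With $\Lambda=\log(\Phi/(1-\Phi))$, the first-order condition for $\beta^*$ is
$$\Lambda(\beta^*/2)=\Lambda(\alpha+\beta)-\Lambda(\alpha).\tag{1}$$
The function $\Lambda$ is odd, and $\Lambda'(u)$ increases with $|u|$. For $\beta>0$, the right-hand side is therefore at least $2\Lambda(\beta/2)$, so $\beta^*>\beta$. This calculation uses a closed form for the fitted intercept, which is generally unavailable when $T\ge3$. ▲

**Notation:** Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. Define
$$\rho=\frac{\phi}{\bar\Phi},\qquad\lambda=\frac\phi\Phi,\qquad J=\rho+\lambda=\frac{\phi}{\Phi\bar\Phi},\qquad\kappa=\frac{J'}J,\qquad h=-\lambda'.$$
Then $\rho'(u)=\rho(u)(\rho(u)-u)$ and $h(u)=\rho'(-u)=\lambda(u)(u+\lambda(u))$. Sampford (1953) proves that $0<\rho'<1$ and $\rho''>0$ on $\mathbb R$. Hence $h$ is decreasing, $J$ is even, and $J'=\rho'-h$ lies in $(0,1)$ on $(0,\infty)$.

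## 3 Analysis of the Fixed Effects Estimator

### 3.1 Expectation of the Profile Score

We first study the score at the true parameter. This result allows any number of regressors.

**Proposition 3.1.** *Under Assumption 2.1,*
$$\mathbb E\big[\beta'\nabla\ell_i(\beta)\mid\alpha_i,X_i\big]\ge0,$$
*with equality if and only if $X_{it}'\beta$ is constant over $t$.*

To describe the argument, let $\theta_t=\alpha_i+X_{it}'\beta$. Write the fitted intercept at $\gamma=\beta$ as $\alpha_i-\hat b$, and define
$$s_t(b)=J(\theta_t-b)\big(Y_{it}-\Phi(\theta_t-b)\big).$$
If the outcome changes over time, then $\sum_ts_t(\hat b)=0$. The envelope theorem gives
$$\beta'\nabla\ell_i(\beta)=\sum_t(\theta_t-c)\,s_t(\hat b)\tag{2}$$
for every center $c$, including one that depends on $\hat b$.

The difficulty is that $\hat b$ depends on the outcomes. For each $b$, the event $\{\hat b>b\}$ is a weighted vote: it occurs when the periods with $Y_{it}=0$ have enough total weight, where period $t$ has weight $J(\theta_t-b)$. The expectation of (2) can be written as an integral over $b$ involving the probability that each period is decisive. These probabilities are hard to compute, but they satisfy simple order restrictions. We construct a path of centers $c(b)$ for which these restrictions determine the sign of the integral.

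### 3.2 Probability Limit of the Fixed Effects Estimator

Concavity converts the sign of the score into the sign of the bias. We first record that the probability limit is well defined.

**Lemma 3.1.** *Under Assumption 2.1, $Q$ is twice continuously differentiable with negative definite Hessian, and $\nabla Q=\mathbb E[\nabla\ell_i]$. It has a unique maximizer $\beta^*$, and $\hat\beta\to_p\beta^*$ as $N\to\infty$. If $\beta=0$, then $\beta^*=0$.*

**Proposition 3.2 (Direction of the bias).** *Suppose Assumption 2.1 holds with $K=1$ and $\beta\neq0$. Then $\beta^*/\beta>1$ for every $T\ge2$.*

Thus, in a large cross section, the estimator gets the sign of the slope right and overstates its magnitude. No distribution of the effects can produce attenuation.

**Remark 1 (Size of the bias).** The constant one cannot be increased uniformly in $T$, since $\beta^*\to\beta$ as $T\to\infty$ in regular designs (Hahn and Newey, 2004). There is also no universal upper bound on $\beta^*/\beta$. For fixed $\beta>0$, the right-hand side of (1) diverges as $\alpha\to\infty$, because $\Lambda'=J$ does. ■

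### 3.3 Bounds Based on the Fixed Effects Estimator

The probit slope need not be point identified in a short panel (Chamberlain, 2010). Let $\mathcal I$ be the set of slopes that reproduce the distribution of the data for some conditional distribution of the effects. Since $\beta^*$ depends only on the distribution of the data, Proposition 3.2 applies to every element of $\mathcal I$. Let $\hat s$ be the usual sandwich standard error for $\hat\beta$, clustered by individual.

**Corollary 3.1.** *Suppose Assumption 2.1 holds with $K=1$. Then $\mathcal I$ is contained in the interval with endpoints $0$ and $\beta^*$. If also $\mathbb E\|X_i\|^4<\infty$, then for every $z\ge0$,*
$$\liminf_{N\to\infty}\ \mathbb P\Big(\mathcal I\subseteq\big[\min\{0,\hat\beta-z\hat s\},\ \max\{0,\hat\beta+z\hat s\}\big]\Big)\ge\Phi(z).$$

This interval always contains zero and is generally not sharp. It allows a researcher to rule out large slopes using only a reported estimate and standard error.

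## 4 Extensions

### 4.1 When Are All Coefficients Inflated?

With several regressors, Proposition 3.1 signs the score in the direction of $\beta$. This determines the bias of every coefficient when $\beta^*$ is proportional to $\beta$.

**Proposition 4.1.** *Suppose Assumption 2.1 holds and $\beta\ne0$.*

*(i) Let $H=-\int_0^1\nabla^2Q(\beta+x(\beta^*-\beta))\,dx$. Then $\beta'H(\beta^*-\beta)>0$. In particular, $\beta^*\neq\beta$ and $\beta^{*\prime}H\beta^*>\beta'H\beta$.*

*(ii) Let $\theta_{it}=\alpha_i+X_{it}'\beta$. Suppose there is a vector $v$ such that $\mathbb E[\tilde X_{it}\mid\theta_{i1},\dots,\theta_{iT}]=v\,\tilde X_{it}'\beta$ for all $t$. Then $\beta^*=c\beta$ for some $c>1$.*

The condition in part (ii) is a panel version of the linearity condition of Ruud (1983) and Li and Duan (1989), and proportionality follows from their argument. The new conclusion is that $c>1$. The condition holds, for example, when $X_{it}=\xi_i+U_{it}$ with $U_{it}$ i.i.d. normal, and $(\alpha_i,\bar X_i)$ is independent of the deviations $U_{it}-\bar U_i$. For arbitrary designs, we do not sign the bias of each coefficient separately.

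### 4.2 Unbalanced Panels and Nonrandom Effects

Proposition 3.1 holds for each individual, so it requires no sampling model for the effects or regressors. Suppose $(\alpha_i,X_i,T_i)$ are fixed, $K=1$, $\beta\ne0$, and the regressor varies for at least one individual. Summing the inequality over individuals shows that the maximizer of $\sum_i\mathbb E[\ell_i(\gamma)]$ again equals $\beta$ times a factor greater than one.

## 5 Conclusion

We have shown that the fixed effects probit estimator of a scalar slope is asymptotically biased away from zero at every panel length, without restrictions on the individual effects. Conventional estimates can therefore be read as upper bounds on the magnitude of the slope. Our analysis concerns index coefficients in static models. It would be useful to obtain comparable fixed-$T$ results for average partial effects and for models with lagged outcomes.

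## A Proofs for Results in Main Text

We use several inequalities for the normal distribution, which are collected in Lemma B.1 and proved independently. We also use two elementary facts. Two nondecreasing sequences have nonnegative covariance under any weights (Chebyshev's association inequality). A nonnegative random variable with density at most $C$ has mean at least $1/(2C)$.

### A.1 Paths of Centers

Condition on $(\alpha_i,X_i)$, drop $i$, and relabel periods so that $\theta_1\le\dots\le\theta_T$. Let $p_t=\Phi(\theta_t)$ and $q_t=1-p_t$. The following are functions of $b\in\mathbb R$, and dots denote derivatives in $b$:
$$u_t=\theta_t-b,\qquad\nu_t=q_tJ(u_t),\qquad m_t=J(u_t)\big(p_t-\Phi(u_t)\big)=\lambda(u_t)-\nu_t,$$
$$V_j=\sum_{t\ge j}\nu_t,\qquad M_j=\sum_{t\ge j}m_t,\qquad e_j^*=\frac{m_j}{M_j},\qquad R_j=\frac{M_j\nu_j}{V_jm_j}.$$
Note that
$$\dot m_t=h(u_t)+q_tJ'(u_t)=p_th(u_t)+q_t\rho'(u_t)>0.\tag{3}$$
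The ratio $m_t/b$ is smooth and positive, with value $\rho(\theta_t)\nu_t(0)$ at $b=0$. Thus $e_j^*$ and $R_j$ extend smoothly to $b=0$. For $b\ne0$, let $\zeta_t=\phi(u_t)/(p_t-\Phi(u_t))$.

**Lemma A.1.**

*(a) Each $e_j^*$ is nonincreasing on $\mathbb R$.*

*(b) For $b\ne0$, $\ \dot R_j/R_j\ge V_j^{-1}\sum_{t\ge j}\nu_t(\zeta_t-\zeta_j)$.*

*(c) If $0<b\le\theta_j$ and $t\ge j$, then $\zeta_t-\zeta_j\ge(\theta_t-\theta_j)/2$.*

*Proof.* Fix $b\ne0$, and view $u$ and $\zeta$ as functions of $\theta$. Let $g$ be the mean of $|W-u|$, where $W$ is standard normal conditioned to lie between $u$ and $\theta$. Differentiation gives
$$\partial\zeta/\partial\theta=|\zeta|\,g.\tag{4}$$
The density of $|W-u|$ is at most $|\zeta|\phi(0)/\phi(u)$, and it is at most $|\zeta|$ if $0\le u<\theta$. Hence (4) is at least $\frac12e^{-u^2/2}$ in general, and at least $\frac12$ in the latter case. This proves (c).

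By Lemma B.1(a), it follows that $\eta_t:=\dot m_t/m_t=\zeta_t-\kappa(u_t)$ is nondecreasing in $t$. Since $\dot M_j/M_j$ is the $|m_t|$-weighted mean of $\eta_t$ over $t\ge j$, it is at least $\eta_j$. This proves (a).

Finally, $|m_t|/\nu_t=|\exp(\int_{u_t}^{\theta_t}\rho)-1|$ is nondecreasing in $t$. By the association inequality, $\dot M_j/M_j\ge\sum_{t\ge j}\nu_t\eta_t/V_j$. Combining this with $\dot\nu_t=-\kappa(u_t)\nu_t$ gives (b). ∎

Given functions $e_1,\dots,e_{T-1}$ with values in $[0,1]$, which we call shares, define
$$c_T=\theta_T,\qquad c_j=e_j\theta_j+(1-e_j)c_{j+1},\qquad\Delta_j=c_{j+1}-\theta_j\ge0,\qquad D_j=\nu_j-e_jV_j.$$
We call $c_1$ the center generated by the shares. Backward induction shows that, for any numbers $y_t$,
$$\sum_{t\ge l}y_t(c_l-\theta_t)=\sum_{j=l}^{T-1}\Delta_j\Big(y_j-e_j\sum_{t\ge j}y_t\Big).\tag{5}$$
If the shares are nonincreasing, then all $c_j$ and $\Delta_j$ are nondecreasing, and $\dot c_j\ge(1-e_j)\dot c_{j+1}$. The shares $e_j^*$ generate the center $c^*=\sum_tm_t\theta_t/M_1$.

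**Lemma A.2.** *Suppose the shares are nonincreasing and differentiable at $b$, and that $u_l>0$. Let $\mathcal S\subseteq\{l,\dots,T-1\}$ be such that $D_j\ge0$ and $\dot D_j\ge0$ for every other $j$ in this range. Then*
$$\frac d{db}\sum_{t\ge l}q_t(c_1-\theta_t)J(u_t)\ge-\sum_{j\in\mathcal S}\Delta_jq_jJ'(u_j).$$
*If $l=1$ and $\mathcal S$ is empty, the derivative is at least $\Delta_1\dot D_1$.*

*Proof.* For $n\ge l$ and $j\le n$, let
$$L_{j,n}=\frac d{db}\sum_{t\ge n}\nu_t(c_j-\theta_t)=\sum_{t\ge n}q_t\big[\dot c_jJ(u_t)+(\theta_t-c_j)J'(u_t)\big].$$
If $j<n\le t$, then $\theta_t-c_j\ge(1-e_j)(\theta_t-c_{j+1})$ and $J'(u_t)>0$. Therefore
$$L_{j,n}\ge(1-e_j)L_{j+1,n}.\tag{6}$$
Now let $l\le j<T$. If $j\notin\mathcal S$, then (5) with $y_t=\nu_t$ gives
$$L_{j,j}=L_{j+1,j+1}+\dot\Delta_jD_j+\Delta_j\dot D_j\ge L_{j+1,j+1}+\Delta_j\dot D_j.$$
If $j\in\mathcal S$, we separate the term $t=j$ and use (6) to get
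$$L_{j,j}\ge(1-e_j)L_{j+1,j+1}-\Delta_jq_jJ'(u_j).$$
Since $L_{T,T}=0$, induction gives the stated bounds for $L_{l,l}$. Inequality (6) transfers the nonpositive lower bound to $L_{1,l}$. ∎

For negative $b$, the shares $e_j^*$ satisfy these conditions with $\mathcal S$ empty.

**Lemma A.3.** *Let $e_j=e_j^*$, $b<0$ and $u_j>0$. Then $D_j\ge0$ and $\dot D_j\ge0$. The second inequality is strict if $\theta_j<\theta_T$.*

*Proof.* For $\theta\ge\theta_j$, write $u=\theta-b$ and $k=\bar\Phi(u)/\bar\Phi(\theta)=\exp(-\int_\theta^u\rho)$. Then $k<1$, and $k$ is decreasing in $\theta$. Let $k_t$ be its value at $\theta_t$, and let $\kappa_j=\kappa(u_j)$. Since $m_t=\nu_t(k_t-1)$,
$$R_j-1=\frac1{V_j}\sum_{t\ge j}\nu_t\frac{k_j-k_t}{1-k_j}\ge0.$$
Thus $D_j=\nu_j(1-1/R_j)\ge0$, and
$$\dot D_j=\frac{\nu_j}{R_j}\Big[\frac{\dot R_j}{R_j}-\kappa_j(R_j-1)\Big].$$
By Lemma A.1(b), it suffices to show that $\zeta+\kappa_jk/(1-k_j)$ is strictly increasing in $\theta\ge\theta_j$. We have $\partial k/\partial\theta=-k(\rho(u)-\rho(\theta))$, while (4) gives $\partial\zeta/\partial\theta=g\rho(u)k/(1-k)$. It is therefore enough to prove
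$$\rho(u)-\rho(\theta)<\tfrac73g\qquad\text{and}\qquad\rho(u)(1-k_j)\ge\tfrac73\kappa_j(1-k).\tag{7}$$

Consider the first inequality. If $\theta\ge0$, the normal density decreases on $(\theta,u)$. Then $g\ge|b|/2$, and the claim follows from $\rho'<1$. If $\theta<0$, then $1-k\le2(\Phi(u)-\Phi(\theta))\le4\phi(0)g$. Since $\rho(\theta)$ is the mean of a standard normal conditioned to exceed $\theta$, we have $\rho(\theta)=(1-k)(u-g)+k\rho(u)$. Hence
$$\rho(u)-\rho(\theta)=(1-k)\big(g+\rho(u)-u\big)\le g+4\phi(0)\rho(0)g=(1+4/\pi)g<\tfrac73g.$$

Consider the second inequality. If $\theta_j+u_j\ge0$, convexity of $\rho$ gives $-\log k_j\ge|b|\rho(0)$. Also $-\log k\le|b|\rho(u)$. Since $(1-e^{-x})/x$ is decreasing and $k\le k_j$, we obtain $\rho(u)(1-k_j)\ge\rho(0)(1-k)$. This suffices because $\rho(0)>7/9$ and $\kappa_j\le1/3$. If $\theta_j+u_j<0$, then $k_j\le\bar\Phi(u_j)/\Phi(u_j)$, and so
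$$\rho(u)(1-k_j)\ge\rho(u_j)-\lambda(u_j)=u_j+\kappa_j\ge3\kappa_j.$$
Both bounds on $\kappa_j$ come from Lemma B.1(b). ∎

For positive $b$, we need different shares. We allow the conditions on $D_j$ to fail on an interval $S_j$, provided that $e_jM_j-m_j$ is large enough to offset the resulting loss.

**Lemma A.4.** *For each $j<T$, there are a nonincreasing Lipschitz function $e_j:[0,\infty)\to(0,1]$ with $e_j(0)=e_j^*(0)$, and a set $S_j$ that is empty or of the form $(b_1,\theta_j)$ with $b_1>0$, such that:*

*(i) $D_j\ge0$ and $\dot D_j\ge0$ for almost every $b\notin S_j$ with $0<b<\theta_j$.*

*(ii) For every $b\ge0$,*
$$e_jM_j-m_j\ge\int_{(0,b)\cap S_j}p_jJ'(\theta_j-x)\,dx.$$

*Proof.* We drop the subscript $j$, and sums run over $t\ge j$. If $\theta\le0$, take $e\equiv e^*(0)$ and $S=\emptyset$. Then (i) is vacuous, and (ii) follows from Lemma A.1(a). Assume from now on that $\theta>0$.

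*Step 1: A path that keeps $D$ constant.* Let $\mathbb E_\nu$ denote the average over $t$ with weights $\nu_t(0)=\lambda(\theta_t)$. For $0\le b\le\theta$, define
$$\delta_t=\theta_t-\theta,\qquad\delta=\mathbb E_\nu[\delta_t],\qquad\tau=\frac{\mathbb E_\nu[\rho(\theta_t)]}{\rho(\theta)}=R(0),\qquad\sigma=(\tau-1)\Big(\frac{J(\theta)}{J(u)}-1\Big).$$
Here $\tau\ge1$, and $\sigma$ is nondecreasing with $\sigma(0)=0$. Since $\rho'<1$,
$$\delta\ge\rho(\theta)(\tau-1).\tag{8}$$
Since $J'<1$, we have $J(\theta)/J(u)-1\le b/J(u)$. Using $J=\rho/\Phi$ and Lemma B.1(b), we also have
$$\frac{J(\theta)}{J(u)}-1=\int_u^\theta\kappa(x)\frac{J(\theta)}{J(x)}\,dx\le\rho(\theta)\int_u^\theta\frac{\kappa(x)}{\rho(x)}\,dx\le\frac{\rho(\theta)b}5.$$
Together with (8), these bounds give
$$\delta b\ge\sigma z,\qquad z:=\max\{5,\rho(\theta)J(u)\}.\tag{9}$$
Let $b_1$ be the first point of $(0,\theta)$ at which $\sigma=3/4$, with $b_1=\theta$ if there is none. On $[0,b_1]$, define
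$$e^\circ=\frac{\nu-D_0}V=\frac{(1-\sigma)\nu}{\tau V},\qquad D_0=\nu(0)(1-1/\tau)\ge0.$$
Then $e^\circ(0)=e^*(0)$.

*Step 2: $e^\circ\ge e^*$ on $[0,b_1]$.* Let $r_t=J(u_t)/J(\theta_t)$ and $\bar r_t=\max_{j\le n\le t}r_n$. Lemma B.1(d) gives $\frac34\bar r_t\le r_t\le\bar r_t$. Since $\bar r_t$ and $\delta_t$ are nondecreasing,
$$\frac{\sum_t\nu_t\delta_t}V=\frac{\mathbb E_\nu[r_t\delta_t]}{\mathbb E_\nu[r_t]}\ge\frac34\,\frac{\mathbb E_\nu[\bar r_t\delta_t]}{\mathbb E_\nu[\bar r_t]}\ge\frac34\delta.$$
Lemma A.1(b)–(c) now gives $\dot R/R\ge3\delta/8$. By (9),
$$\frac{e^\circ}{e^*}=\frac{(1-\sigma)R}\tau\ge(1-\sigma)\exp(15\sigma/8)\ge1.$$
The last inequality holds because $\log(1-\sigma)+15\sigma/8$ is concave and is nonnegative at $\sigma=0$ and $\sigma=3/4$.

*Step 3: Stopping the path.* Let $b_0=\inf\{b\in[0,b_1):\dot e^\circ(b)>0\}$, with $b_0=b_1$ if the set is empty. Define $e(b)=e^\circ(\min\{b,b_0\})$. This function is nonincreasing, and $D=D_0$ on $[0,b_0]$. By Step 2 and Lemma A.1(a), $e\ge e^*$ on $[0,\infty)$, so $eM-m\ge0$. If $b_0=\theta$, we may take $S=\emptyset$. Two cases remain.

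*Case 1: $b_0<b_1$.* Let $U=-\dot V=\sum_tq_tJ'(u_t)$, so that $V\dot e^\circ=e^\circ U-qJ'(u)$. Wherever $\dot e^\circ>0$, the bound $e^\circ V\le\nu$ implies $\sum_t\nu_t\kappa(u_t)/V>\kappa(u)$. This forces $u<u^*$, where $u^*$ is the maximizer of $\kappa$ in Lemma B.1(c). By continuity, at $b_0$ we have $u\le u^*$ and $eU\ge qJ'(u)$.

Lemma B.1(c) implies that each ratio $J'(u_t)/J'(u)$ is nondecreasing in $b$ on $[b_0,\theta)$. Hence $\dot D=eU-qJ'(u)\ge0$ there. Both claims hold with $S=\emptyset$.

*Case 2: $b_0=b_1<\theta$.* Take $S=(b_1,\theta)$, so that (i) holds. We first evaluate all quantities at $b=b_1$. We have $\rho(u)\le u+0.8$ and
$$\frac{\lambda(u_t)}{\lambda(\theta_t)}\ge\frac{\phi(u_t)}{\phi(\theta_t)}=\frac{\phi(u)}{\phi(\theta)}\exp(\delta_tb).$$
Lemma B.1(e), followed by Jensen's inequality, (8) and (9), gives
$$\frac{\sum_th(u_t)}{V(0)}\ge0.7\,\frac{\phi(u)}{\phi(\theta)}\,\mathbb E_\nu\big[(\rho(u)+\delta_t)\exp(\delta_tb)\big]\ge0.7\,\frac{\phi(u)}{\phi(\theta)}\,\tau\rho(u)\exp(3z/4).$$
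Moreover, $e\ge\nu/(4\tau V(0))$ and $\nu/\phi(\theta)=J(u)/\rho(\theta)\ge J(u)^2/z$. Lemma B.1(f) therefore yields
$$e\sum_th(u_t)\ge0.175\,\phi(u)\rho(u)J(u)^2\,\frac{\exp(3z/4)}z\ge1.$$
The left-hand side increases with $b$ on $S$, because $e$ is constant and $h$ is decreasing. By (3), on $S$ we thus have
$$\frac d{db}(eM-m)\ge1-h(u)-qJ'(u)\ge\rho'(u)-h(u)-qJ'(u)=pJ'(u).$$
This proves (ii) for $b\le\theta$. For $b\ge\theta$, both factors in $eM-m=M(e-e^*)$ are nonnegative and nondecreasing, so (ii) continues to hold. ∎

### A.2 Decisive Periods

Let $Z_t=1-Y_t$, so that $s_t(b)=m_t-J(u_t)(Z_t-q_t)$. Each $s_t(b)$ equals $\lambda(u_t)$ or $-\rho(u_t)$, and is strictly increasing in $b$. Set $\hat b=+\infty$ if all outcomes are zero and $\hat b=-\infty$ if all are one. Then
$$E_b:=\{\hat b>b\}=\Big\{\sum_tJ(u_t)Z_t>\sum_t\lambda(u_t)\Big\}.$$
Write $P=\mathbb P(E_b)$ and $I_t=\operatorname{Cov}(Z_t,1_{E_b})$.

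**Lemma A.5.** *We have $0\le I_t\le p_tP$. The ratio $I_t/q_t$ is nondecreasing in $t$ on $\{t:u_t>0\}$, and $I_t/p_t$ is nonincreasing in $t$ on $\{t:u_t<0\}$.*

*Proof.* The bounds hold because $E_b$ is increasing in $Z_t$ and $Z_t-q_t\le p_t$. Take two periods $t\ne n$ with $J(u_t)\ge J(u_n)$, and let $f_{xy}=\mathbb P(E_b\mid Z_t=x,Z_n=y)$. Then $f_{00}\le f_{01}\le f_{10}\le f_{11}$. If $q_t\le q_n$, then
$$P+I_t/q_t=q_nf_{11}+p_nf_{10}\ge q_tf_{11}+p_tf_{01}=P+I_n/q_n.$$
If $p_t\le p_n$, then
$$P-I_t/p_t=q_nf_{01}+p_nf_{00}\le q_tf_{10}+p_tf_{00}=P-I_n/p_n.$$
The first case covers $u_t\ge u_n>0$, and the second covers $u_t\le u_n<0$. ∎

### A.3 Proofs of the Main Results

**Proof of Proposition 3.1.** Let $G=\beta'\nabla\ell_i(\beta)$. It is given by (2) when $\hat b$ is finite and is zero otherwise. If the $\theta_t$ are all equal, then $G=0$. Suppose $\theta_1<\theta_T$.

Define $F=\sum_t(\theta_t-c^*(0))s_t(0)$. Then $\mathbb E[F]=0$, and $G=F$ when $\hat b=0$. It suffices to prove, for every nonconstant $\theta$, that
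$$\mathbb E\big[(G-F)1\{\hat b>0\}\big]>0.\tag{10}$$
Indeed, replacing $(\theta_t,Y_t)$ by $(-\theta_t,1-Y_t)$ preserves the model, leaves $G$ and $F$ unchanged, and reverses the sign of $\hat b$. Thus (10) also gives the corresponding inequality on $\{\hat b<0\}$.

*Step 1: Choice of center.* For $b\ge0$, let $c^+$ and $\Delta_j$ be generated by the shares in Lemma A.4. Define
$$\omega(b)=1\{c^+(b)>b\}\sum_{j:\,b\in S_j}\Delta_jp_jJ'(u_j),\qquad\Omega(b)=\int_0^b\omega,\qquad c^-=c^*-\frac\Omega{M_1}.$$
The function $\Omega$ vanishes near zero, where we read $c^-=c^*$. Identity (5) with $y_t=m_t$, Lemma A.4(ii), and monotonicity of the $\Delta_j$ give
$$M_1(c^*-c^+)=\sum_j\Delta_j(e_jM_j-m_j)\ge\Omega.$$
Hence $\theta_1\le c^+\le c^-\le c^*\le\theta_T$. Let $c(b)$ be the median of $c^+(b)$, $b$ and $c^-(b)$. This function is bounded and locally Lipschitz, and $c(0)=c^*(0)$. Since $c\le c^-$,
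$$A:=\sum_t(\theta_t-c)m_t=M_1(c^*-c)\ge\Omega.\tag{11}$$

*Step 2: A pointwise bound.* Let $\psi_t=(c-\theta_t)J(u_t)$, so that $\dot\psi_t=\dot cJ(u_t)+(\theta_t-c)J'(u_t)$. We claim that, for almost every $b>0$,
$$\sum_t\dot\psi_tI_t+P\omega\ge0.\tag{12}$$

First suppose $c^+(b)>b$, so that $c=c^+$ locally. Periods with $u_t\le0$ have $\theta_t<c$ and $J'(u_t)\le0$, so $\dot\psi_t\ge0$. By Lemma A.5, for the remaining periods we can write $I_t=q_t\sum_{l\le t}a_l$, where $a_l\ge0$ and $l$ ranges over periods with $u_l>0$. Lemmas A.2 and A.4(i) give
$$\sum_{t:\,u_t>0}\dot\psi_tI_t=\sum_la_l\sum_{t\ge l}q_t\dot\psi_t\ge-\sum_{j:\,b\in S_j}I_j\Delta_jJ'(u_j)\ge-P\omega,$$
where the last step uses $I_j\le p_jP$.

Next, on the set where $c^+\le b\le c^-$, we have $c=b$, and $\dot c=1$ almost everywhere. There $\dot\psi_t=J(u_t)+u_tJ'(u_t)>0$, which gives (12).

Finally, suppose $c^-(b)<b$. Locally, $c=c^-$ and $\Omega$ is constant, so $\dot c\ge0$. Periods with $u_t\ge0$ have $\theta_t>c$, so $\dot\psi_t\ge0$. By Lemma A.5, for the remaining periods $I_t$ is a nonnegative combination of the sequences $p_t1\{t\le l\}$ with $u_l<0$. It therefore suffices to show that, for each such $l$,
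$$\sum_{t\le l}p_t\psi_t=\sum_{t\le l}p_t(c^*-\theta_t)J(u_t)-\Omega\,\frac{\sum_{t\le l}p_tJ(u_t)}{M_1}\tag{13}$$
has a nonnegative derivative.

For the first term, apply Lemmas A.2 and A.3 to the reflected indices $(-\theta_T,\dots,-\theta_1)$ at the point $-b$. Reflection exchanges $p_t$ and $q_t$ and changes the signs of $u_t$, $c^*-\theta_t$ and $d/db$. The derivative of the first term is thus nonnegative, and it is strictly positive when $l=T$.

For the second term, $p_tJ(u_t)=m_t+\rho(u_t)$ gives
$$\frac{\sum_{t\le l}p_tJ(u_t)}{M_1}=\Big(1-\prod_{t\le l}(1-e_t^*)\Big)\Big(1+\frac{\sum_{t\le l}\rho(u_t)}{\sum_{t\le l}m_t}\Big).$$
Both factors are positive and nonincreasing, by Lemma A.1(a) and (3). This proves (12).

For all sufficiently large $b$, we are in the final case, every $u_t$ is negative, and $E_b$ is the event that all $Z_t=1$. Then $I_t=p_tP>0$, and (13) with $l=T$ shows that (12) is strict.

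*Step 3: Integration.* Define
$$\Gamma(b)=\sum_t(\theta_t-c(b))s_t(b)=A(b)+\sum_t\psi_t(b)(Z_t-q_t).$$
Then $\Gamma(0)=F$, and $\Gamma(\hat b)=G$ when $0<\hat b<\infty$. When $\hat b=\infty$, we have $s_t(b)=-\rho(u_t)\to0$, so $\Gamma(b)\to0=G$. For $B>0$,
$$\mathbb E\big[(\Gamma(\hat b\wedge B)-F)1\{\hat b>0\}\big]=\int_0^BP(\dot A-\omega)\,db+\int_0^B\Big(\sum_t\dot\psi_tI_t+P\omega\Big)db.$$
The first integral equals $\mathbb E[(A-\Omega)(\hat b\wedge B)\,1\{\hat b>0\}]$, which is nonnegative by (11). By Step 2, the second is nondecreasing in $B$ and eventually positive. There are finitely many outcome vectors, so letting $B\to\infty$ proves (10). ∎

**Proof of Lemma 3.1.** If the outcome changes over time, the fitted intercept is finite and is smooth in $\gamma$ by the implicit function theorem. Differentiation gives
$$\nabla^2\ell_i(\gamma)=-\sum_th_{it}(X_{it}-\bar X_i^h)(X_{it}-\bar X_i^h)'.$$
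Here $h_{it}\in(0,1)$ is $h$ evaluated at the signed fitted index, and $\bar X_i^h$ is the $h_{it}$-weighted mean of the regressors. Thus $\|\nabla^2\ell_i\|\le\|X_i\|^2$. Also, $|\ell_i(0)|\le C_T$ and $\|\nabla\ell_i(0)\|\le C_T\|X_i\|$ for a constant $C_T$. On compact sets, $\ell_i$ and its first two derivatives are therefore bounded by a multiple of $1+\|X_i\|^2$. This justifies differentiation under the expectation.

Fix $v\ne0$. Every outcome vector has positive conditional probability. Hence, with positive probability, there are periods $t,n$ with $(X_{it}-X_{in})'v>0$, $Y_{it}=0$ and $Y_{in}=1$. On this event, $v'\nabla^2\ell_i\,v<0$ and
$$\ell_i(xv)\le\log\Phi\big(-x(X_{it}-X_{in})'v/2\big)\to-\infty\quad\text{as }x\to\infty.$$
It follows that $\nabla^2Q$ is negative definite. Since $\ell_i\le0$, Fatou's lemma shows that $Q$ tends to $-\infty$ along every ray. Thus $Q$ has a unique maximizer.

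If concave sample objectives converge pointwise in probability to a function with a unique maximizer, their maximizers exist with probability approaching one and are consistent (Newey and McFadden, 1994, Theorem 2.7). This gives $\hat\beta\to_p\beta^*$.

If $\beta=0$, the outcomes are exchangeable given $(\alpha_i,X_i)$. The fitted scores $s_t(\hat b)$ then have equal conditional means and sum to zero. Hence $\nabla Q(0)=0$. ∎

**Proof of Proposition 3.2.** The function $x\mapsto Q(x\beta)$ is strictly concave and is maximized at $\beta^*/\beta$. Its derivative at $x=1$ is positive by Proposition 3.1, because $X_{it}\beta$ varies over $t$ with positive probability. Hence $\beta^*/\beta>1$. ∎

**Proof of Corollary 3.1.** The first claim follows by applying Proposition 3.2 to each nonzero element of $\mathcal I$.

For the second, the bounds in the proof of Lemma 3.1 give integrable envelopes near $\beta^*$ for the Hessian and the squared score. The score at $\beta^*$ has mean zero. Its variance is positive, since it is nonzero when the regressor varies and $Y_{it}=1$ exactly at the largest values of $X_{it}$. Expanding the first-order condition and applying the central limit theorem and the uniform law of large numbers gives $(\hat\beta-\beta^*)/\hat s\to_d\mathcal N(0,1)$.

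If $\beta^*>0$, the interval contains $[0,\beta^*]$ whenever $\hat\beta+z\hat s\ge\beta^*$. This event has limiting probability $\Phi(z)$. The case $\beta^*<0$ is symmetric, and the case $\beta^*=0$ is immediate. ∎

**Proof of Proposition 4.1.** Since $\nabla Q(\beta^*)=0$, we have $\nabla Q(\beta)=H(\beta^*-\beta)$. Proposition 3.1 gives $\beta'H\beta^*>\beta'H\beta$. Part (i) follows by the Cauchy–Schwarz inequality, as $H$ is positive definite.

For part (ii), $\ell_i(\gamma)$ is a concave function of $(\tilde X_{it}'\gamma)_{t\le T}$ for each outcome vector. The outcomes are independent of $X_i$ given $(\theta_{it})_{t\le T}$. Conditional Jensen's inequality therefore gives $Q(\gamma)\le Q((v'\gamma)\beta)$. By uniqueness, $\beta^*=c\beta$ with $c=v'\beta^*$. Part (i) then implies $c>1$. ∎

## B Inequalities for the Normal Distribution

**Lemma B.1.**

*(a) $\kappa'(u)\le\frac12e^{-u^2/2}$ for all $u$.*

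*(b) $\kappa(u)\le\min\{1/3,\ u/2,\ \rho(u)/5\}$ for $u\ge0$.*

*(c) There is $u^*\in(0,2.1)$ such that $\kappa$ increases on $[0,u^*]$ and decreases on $[u^*,\infty)$. If $0<u\le u^*$ and $v\ge u$, then $J''(v)/J'(v)\le J''(u)/J'(u)$.*

*(d) If $0\le b\le\theta\le\tilde\theta$, then $J(\tilde\theta-b)/J(\tilde\theta)\ge\frac34J(\theta-b)/J(\theta)$.*

*(e) $h(u)\ge0.7(u+0.8)\lambda(u)$ for $u\ge0$.*

*(f) If $u\ge0$ and $z\ge\max\{5,\rho(u)J(u)\}$, then $0.175\,\phi(u)\rho(u)J(u)^2e^{3z/4}/z\ge1$.*

*Proof.* Direct differentiation gives $\kappa=\rho-\lambda-u$ and $\kappa'=\rho'+h-1$. The latter is even, so we may restrict attention to $u\ge0$. Since $\rho'$ increases and $h$ decreases, on any interval $[x,y]$ we have
$$\kappa'\le\bar d\quad\text{and}\quad\kappa\le\bar\kappa$$
whenever $\bar d\ge\rho'(y)+h(x)-1$ and $\bar\kappa\ge\kappa(x)+(y-x)\max\{\bar d,0\}$.

Table 1 gives values at twelve points. Its last two columns are rounded upward and apply to the whole interval from that row to the next.

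**Table 1: Values and interval bounds.**

| $u$ | $\rho$ | $\lambda$ | $\rho'$ | $h$ | $\bar d$ | $\bar\kappa$ |
|---|---|---|---|---|---|---|
| 0 | 0.79788 | 0.79788 | 0.6366 | 0.6366 | 0.325 | 0.082 |
| 0.25 | 0.96355 | 0.64584 | 0.6875 | 0.5786 | 0.311 | 0.146 |
| 0.5 | 1.14108 | 0.50916 | 0.7315 | 0.5138 | 0.283 | 0.203 |
| 0.75 | 1.32878 | 0.38938 | 0.7691 | 0.4437 | 0.245 | 0.251 |
| 1 | 1.52514 | 0.28760 | 0.8009 | 0.3703 | 0.199 | 0.288 |
| 1.25 | 1.72882 | 0.20423 | 0.8278 | 0.2970 | 0.148 | 0.312 |
| 1.5 | 1.93868 | 0.13879 | 0.8505 | 0.2274 | 0.098 | 0.325 |
| 1.75 | 2.15375 | 0.08988 | 0.8696 | 0.1654 | 0.052 | 0.327 |
| 2 | 2.37322 | 0.05525 | 0.8857 | 0.1135 | 0.006 | 0.319 |
| 2.1 | 2.46208 | 0.04478 | 0.8915 | 0.0961 | −0.001 | 0.318 |
| 2.3 | 2.64143 | 0.02863 | 0.9019 | 0.0667 | −0.003 | 0.313 |
| 3 | 3.28310 | 0.00444 | 0.9294 | 0.0133 | | |

We first show that $\kappa'<0$ on $[2.1,\infty)$. The table covers $[2.1,3]$. For $u\ge3$, the excess of a standard normal over $u$, conditional on being positive, has mean $\rho-u$ and variance $1-\rho'$. Its density is decreasing, so it is a mixture of uniform densities on intervals $[0,y]$. Its variance is therefore at least a third of its squared mean, which gives $1-\rho'\ge(\rho')^2/(3\rho^2)$. In this range, $\rho\le u+1/u\le10u/9$ and $h\le1.01u\phi$. Hence
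$$3\rho^2h\le4u^3\phi(u)\le108\,\phi(3)<0.5<(\rho')^2.$$
Thus $h<1-\rho'$, as required.

*Parts (a) and (b).* Each interval $[x,y]$ in the table satisfies $\bar d\le\frac12e^{-y^2/2}$ and $\bar\kappa\le\min\{1/3,\rho(x)/5\}$. Beyond the table, $\kappa'<0$. The bound $\kappa\le u/2$ follows by integrating (a).

*Part (c).* We have $\kappa'=\kappa(u+\kappa)+2\phi J-1$ and $(\phi J)'=(\kappa-u)\phi J$. Differentiating and eliminating $\phi J$ gives
$$\kappa''=3\kappa\kappa'+\kappa(u^2+2-\kappa^2)-u.$$
Let $f=J''/J'=\kappa+\kappa'/\kappa$ for $u>0$. Then
$$\kappa f'=\frac{\kappa'(4\kappa^2-\kappa')}\kappa+\kappa(u^2+2-\kappa^2)-u.$$
At points where $0\le\kappa'\le\bar d$, it follows that
$$\kappa f'\le\kappa\big(u^2+2-\kappa^2+4\min\{\kappa^2,\bar d\}\big)-u.\tag{14}$$
On $(0,0.75]$, this is negative because $\kappa\le u/3$. The right-hand side of (14) is increasing in $\kappa\in[0,1/3]$ and convex in $u$. On each of the six intervals from $0.75$ to $2.1$, we may therefore substitute $\bar\kappa$ and check the two endpoints. The resulting upper bounds are, in order,
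$$-0.05,\quad-0.06,\quad-0.04,\quad-0.01,\quad-0.004,\quad-0.07.$$
Thus $f'<0$ wherever $\kappa'\ge0$.

At a positive zero of $\kappa'$, we then have $\kappa''=\kappa f'<0$. Since $\kappa'(0)>0>\kappa'(2.1)$, there is exactly one such zero, $u^*$, and $\kappa'$ changes sign there. The function $f$ decreases on $(0,u^*]$. For $v\ge u^*$, we have $f(v)\le\kappa(v)\le\kappa(u^*)=f(u^*)$. This proves (c).

*Part (d).* Let $a=\tilde\theta-\theta$. By (b) and (c), $\kappa(x+a)-\kappa(x)$ is at most $1/3-\kappa(x)$ for $x\ge0$ and is nonpositive for $x\ge2.1$. Therefore
$$\frac{J(\tilde\theta-b)/J(\tilde\theta)}{J(\theta-b)/J(\theta)}=\exp\Big(-\int_{\theta-b}^\theta[\kappa(x+a)-\kappa(x)]\,dx\Big)\ge e^{-0.7}\frac{J(2.1)}{J(0)}>\frac34.$$

*Part (e).* The function $h/\lambda=u+\lambda$ is convex. Its tangent at $1.25$ has slope greater than $0.70$ and intercept greater than $0.57$.

*Part (f).* The function $e^{3z/4}/z$ is increasing for $z\ge5$. By (a),
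$$\big(\log(\phi\rho J^2)\big)''=-2+\rho'+2\kappa'<0.$$
On $[0,2]$, the function $\phi\rho J^2$ is thus at least the smaller of its endpoint values, both of which exceed $0.75$. The claim follows on this interval because $0.175\cdot0.75\cdot e^{15/4}/5>1.1$.

For $u\ge2$, let $\chi=\rho J\ge5.76$. Then $\chi\ge\rho^2=u^2+2\rho'-(\rho-u)^2\ge u^2+1$, so $\phi(u)\ge\phi(0)e^{(1-\chi)/2}$. Since $z\ge\chi$, the expression in (f) is at least
$$0.175\,\phi(u)J(u)e^{3\chi/4}\ge0.175\,\phi(0)J(2)\,e^{1/2+5.76/4}>1.1.\qquad∎$$
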